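\documentclass{article}
\usepackage{amsmath,amssymb,theorem,times}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\KK{\mathbb K}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{definition}[theorem]{Definition}}

\begin{document}

\title{The optimal dimension for nearly radial marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must $n$ be so that every absolutely continuous probability measure on $\RR^n$ has an $\eps$-radial $d$-dimensional marginal? Klartag showed that $n\geq (C/\eps)^{Cd}$ suffices. We prove that for all $d\geq 4$ and $0<\eps<1$ the answer is $\sqrt d/(\sin\eps)^d$, up to a universal constant factor. For $d=1$ the answer is of order $\eps^{-2}$. For $d=2,3$ it is $\eps^{-d}$ up to a logarithmic factor, and for $d=2$ a logarithmic factor is necessary.
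\end{abstract}

\section{Introduction}

This paper concerns the quantitative form of a Dvoretzky-type theorem for measures, which was suggested by Gromov \cite{gromov} and proved by Klartag \cite{K}. The theorem says that a measure which is not concentrated on subspaces of small dimension has linear images that are close to being rotation invariant.

We write $\sigma$ for the uniform probability measure on the unit sphere $S^{d-1}\subset\RR^d$, and $W_1$ for the $L^1$ transportation distance with respect to the geodesic metric. The two points of $S^0$ are at distance $\pi$. Put $\cR(y)=y/|y|$, and $S(J)=\{y\in\RR^d;\,|y|\in J\}$ for an interval $J\subset(0,\infty)$. By a $d$-dimensional marginal of a measure $\mu$ on $\RR^n$ we mean its push-forward $T_*\mu$ under a linear map $T:\RR^n\to\RR^d$. The following notions are taken from \cite{K}, where the second is attributed to Gromov.

\begin{definition}
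A Borel probability measure $\mu$ on $\RR^n$ is ``$\eta$-decent'' if $\mu(E)\leq\eta\dim(E)$ for all linear subspaces $E\subseteq\RR^n$. A Borel probability measure $\nu$ on $\RR^d$ is ``$\eps$-radial'' if
$$ W_1\big(\cR_*(\nu|_{S(J)}),\sigma\big)\leq\eps \qquad\text{whenever}\quad \nu(S(J))\geq\eps. $$
Here $J\subset (0,\infty)$ is an interval and $\nu|_{S(J)}$ is the conditioned measure. We call $\nu$ ``proper'' if $\nu(\{0\})=0$.
\end{definition}

Let $N(\eps,d)$ be the least integer $N$ such that every $(1/N)$-decent measure, on any $\RR^n$, has an $\eps$-radial proper $d$-dimensional marginal. An absolutely continuous probability measure on $\RR^n$ is $(1/n)$-decent, so it has such a marginal once $n\geq N(\eps,d)$. The main theorem of \cite{K} is the bound $N(\eps,d)\leq(C/\eps)^{Cd}$. It is accompanied there by a discrete example giving $N(\eps,d)\geq (c/\eps)^{d-1}$, and by the problem of finding the best constant in the exponent. We solve this problem, and for $d\geq4$ we find $N(\eps,d)$ itself up to a constant factor.

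\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that for all $d\geq4$ and $0<\eps<1$,
$$ c\,\frac{\sqrt d}{(\sin\eps)^d}\ \leq\ N(\eps,d)\ \leq\ C\,\frac{\sqrt d}{(\sin\eps)^d}. $$
\end{theorem}

One might expect the same formula in every dimension. It fails for $d=1$ and for $d=2$.

\begin{theorem}\label{low}
There are universal constants $c,C>0$ such that for all $0<\eps<1$,
\begin{align*}
c\,\eps^{-2}&\leq N(\eps,1)\leq C\eps^{-2},\\
c\,\eps^{-2}\log^{1/2}(e/\eps)&\leq N(\eps,2)\leq C\eps^{-2}\log^{3/2}(e/\eps),\\
c\,\eps^{-3}&\leq N(\eps,3)\leq C\eps^{-3}\log(e/\eps).
\end{align*}
\end{theorem}

Thus the optimal exponent of $1/\eps$ is $\max\{d,2\}$ in all dimensions. We do not know the correct power of the logarithm for $d=2,3$. The lower bounds in both theorems come from absolutely continuous measures: for each $n$ below the stated lower bound, there is such a measure on $\RR^n$ with no $\eps$-radial proper $d$-dimensional marginal.

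\medskip
We know of no earlier improvement of the bound from \cite{K}. Its corollary on super-Gaussian tails was made sharp in \cite{K2}. For convex bodies, Klartag and Moshe \cite{KM} recently obtained a polynomial dependence on $\eps$ in Dvoretzky's theorem, together with the exact exponential rate in the dimension of the section. The corresponding rate for measures is $N(\eps,d)^{1/d}\to1/\sin\eps$, by Theorem \ref{main}. Typical marginals have been compared with Gaussians and their mixtures by Sudakov \cite{sudakov}, Dasgupta, Hsu and Verma \cite{DHV}, Meckes \cite{meckes} and many others. Those results assume bounds on the covariance of $\mu$, and do not control each spherical shell separately.

\medskip
For $d\geq3$ we keep the construction of \cite{K}: the measure is put in a position where $\cR_*\mu$ has small covariance, and a Gaussian matrix is applied. Only the analysis is different. By the Brascamp--Lieb inequality, the random marginal obeys the same exponential moment bounds as an empirical measure. As in the work of Ambrosio, Stra and Trevisan \cite{AST} on random matching, we then smooth it and estimate a negative Sobolev norm. To lose only a constant in $N(\eps,d)$, the transportation cost has to be computed up to a factor $1+O(1/d)$. Compare with Talagrand's theorem \cite{tal} on matching in the cube, where the factor is $1+O(\log d/d)$. Section \ref{sec2} contains the estimates on the sphere, and Section \ref{sec3} the probabilistic argument.

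For $d=1,2$ we use the Borsuk--Ulam theorem instead, in Section \ref{sec4}. The idea of using topology in these two dimensions is Gromov's. His argument for measures is mentioned in \cite{K} without details or bounds, and for his argument on planar sections of convex bodies see Milman \cite{few}. Section \ref{sec5} contains the lower bounds. They all come from one product measure, whose marginals have essentially a single direction at each radius. The proofs are assembled in Section \ref{sec6}.

\medskip
The letters $c,C,C'$ denote positive universal constants, which may vary from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

\section{Transportation distance and spherical caps}\label{sec2}

Let $\cL$ be the class of $1$-Lipschitz functions $\vphi$ on $S^{d-1}$ with $\int\vphi\, d\sigma=0$. These satisfy $|\vphi|\leq\pi$. For a finite signed measure $\alpha$ on $S^{d-1}$ consider the seminorm
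$$ \|\alpha\|_*=\sup_{\vphi\in\cL}\int\vphi\, d\alpha. $$
When $\alpha$ is a non-negative measure of mass $M>0$, Kantorovich--Rubinstein duality gives $\|\alpha\|_*=M\,W_1(\alpha/M,\sigma)$. For a measure $\nu$ on $\RR^d$ we write $\nu_J=\cR_*(1_{S(J)}\nu)$, without normalization. Then $\nu$ is $\eps$-radial if and only if
\begin{equation}\label{crit}
\|\nu_J\|_*\leq\eps\,\nu(S(J))\qquad\text{whenever}\quad\nu(S(J))\geq\eps.
\end{equation}

For $d\geq2$ let $V(s)$ be the $\sigma$-measure of a cap of geodesic radius $s$. Then $V'(s)=\kappa_d\sin^{d-2}s$ with $\kappa_d\asymp\sqrt d$. Comparing $\sin^{d-2}s$ with $\sin^{d-2}s\,\cos s$, we get
\begin{equation}\label{cap}
V(s)\asymp\frac{\sin^{d-1}s}{\sqrt d},\qquad V(s)\leq C\frac sd\,V'(s)\qquad(0<s\leq 3/2).
\end{equation}
By the concavity of the sine,
\begin{equation}\label{scale}
V(as)\geq a^{d-1}V(s)\qquad(0<a\leq1,\ 0<s\leq\pi).
\end{equation}

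\begin{lemma}\label{quant}
Let $d\geq2$ and $0<\eps<1$. If a probability measure $\alpha$ on $S^{d-1}$ is supported on $m$ points and $W_1(\alpha,\sigma)\leq\eps(1+\frac1{2d})$, then $m\geq c/V(\eps)$.
\end{lemma}

\emph{Proof:} Let $A$ be the support of $\alpha$ and set $t=\eps(1+1/d)\leq3/2$. By (\ref{cap}) and (\ref{scale}) we have $\int_0^tV\leq C(t/d)V(t)\leq C'(\eps/d)V(\eps)$. Hence
$$ W_1(\alpha,\sigma)\geq\int\dist(y,A)\,d\sigma(y)\geq\int_0^t(1-mV(s))\,ds\geq\eps+\frac\eps d-C'm\frac\eps dV(\eps), $$
and the lemma follows. \hfill$\square$

\medskip
Let $H$ be the Hilbert space of Sobolev functions on $S^{d-1}$ of mean zero, with the norm $|\vphi|_H=\|\nabla\vphi\|_{L^2(\sigma)}$. Its unit ball contains $\cL$. Given $r>0$, write $P\vphi(\theta)$ for the average of $\vphi$ over the cap of radius $r$ centered at $\theta$, and define $v_\theta\in H$ by
$$ \langle v_\theta,\vphi\rangle_H=P\vphi(\theta)\qquad(\vphi\in H). $$
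The map $\theta\mapsto v_\theta$ is continuous. Since $P$ preserves $\sigma$, Jensen's inequality and the Poincar\'e inequality on the sphere give
\begin{equation}\label{weak}
\int v_\theta\, d\sigma(\theta)=0,\qquad\int\langle v_\theta,\vphi\rangle_H^2\,d\sigma(\theta)\leq\int\vphi^2d\sigma\leq|\vphi|_H^2.
\end{equation}
Put $\Lambda(r)=1$ if $d\geq4$, and $\Lambda(r)=\log(e/r)$ if $d=3$.

\begin{lemma}\label{sob}
For $d\geq3$, $0<r<1$ and $\theta\in S^{d-1}$,
$$ |v_\theta|_H^2\leq C\Lambda(r)\frac{r^2}{d^2\,V(r)}. $$
\end{lemma}

\emph{Proof:} For a smooth $\vphi\in H$, let $\bar\vphi(s)$ be its average over the points at distance $s$ from $\theta$. Set $K(s)=\min\{V(s)/V(r),1\}$. Then
$$ P\vphi(\theta)=\int_0^\pi\bar\vphi\,d(K-V)=-\int_0^\pi\bar\vphi'\,(K-V)\,ds,\qquad\int_0^\pi(\bar\vphi')^2V'ds\leq|\vphi|_H^2. $$
By Cauchy--Schwarz, $|v_\theta|_H^2\leq\int_0^\pi(K-V)^2/V'\,ds$. We split this integral into three parts, and abbreviate $B=r^2/(d^2V(r))$. Note that $B\geq cd^{-3/2}(\sin1)^{3-d}\geq c$, by (\ref{cap}).

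On $[0,r]$ we have $0\leq K-V\leq V/V(r)$. By (\ref{cap}), this interval contributes at most $V(r)^{-2}\int_0^r(V/V')^2V'ds\leq CB$.

The interval $[\pi/2,\pi]$ contributes $\int_0^{\pi/2}V^2/V'\,ds$. This is at most $C\leq C'B$, because $V(s)\leq sV'(s)$ for $s\leq\pi/2$.

The interval $[r,\pi/2]$ contributes at most $\kappa_d^{-1}\int_r^{\pi/2}\sin^{2-d}s\,ds$. For $d=3$ this is at most $C\log(e/r)$. For $d\geq4$ we substitute $u=\cot s$ and write $U=\cot r$. The new integrand is non-decreasing, so
$$ \int_0^U(1+u^2)^{\frac{d-4}2}du\leq\frac4U\int_{U/2}^Uu(1+u^2)^{\frac{d-4}2}du\leq\frac{4\tan r}{(d-2)\sin^{d-2}r}. $$
After division by $\kappa_d$ this is at most $CB$, again by (\ref{cap}). \hfill$\square$

\section{Gaussian projections}\label{sec3}

In this section $\mu$ is a Borel probability measure on $\RR^n$ with $\mu(\{0\})=0$ and
\begin{equation}\label{pos}
\int(\cR(x)\cdot\theta)^2\,d\mu(x)\leq\eta\qquad\text{for all}\ \theta\in S^{n-1}.
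\end{equation}
We write $\Gamma$ for a $d\times n$ matrix with independent standard Gaussian entries.

The first lemma is a Gaussian form of the continuous Brascamp--Lieb inequality, and it is not new; see \cite{barthe,CDP,LH}. We include the heat flow proof, in the spirit of \cite{CLL}, since it is short.

\begin{lemma}\label{BL}
For any bounded Borel function $f:\RR^d\to\RR$,
$$ \EE\exp\left(\frac1\eta\int f(\Gamma x)\,d\mu(x)\right)\leq\left(\int\EE\, e^{f(\Gamma x)}d\mu(x)\right)^{1/\eta}. $$
\end{lemma}

\emph{Proof:} Let $(B_t)$ be a standard Brownian motion in the space of $d\times n$ matrices, with $B_1=\Gamma$, and let $Z$ be a standard Gaussian vector in $\RR^d$. For $0\leq t<1$, $y\in\RR^d$ and a matrix $A$, set
$$ u_x(t,y)=\log\EE\, e^{f(|x|(y+\sqrt{1-t}\,Z))},\qquad U(t,A)=\frac1\eta\int u_x(t,A\cR(x))\,d\mu(x). $$
Then $2\partial_tu_x+\Delta u_x+|\nabla u_x|^2=0$. Since $f$ is bounded, the derivatives of $u_x$ are bounded uniformly in $x$ and $y$ as long as $t$ stays away from $1$. For a matrix $M$, condition (\ref{pos}) gives $\int|M\cR(x)|^2d\mu\leq\eta|M|^2$, with the Hilbert--Schmidt norm on the right. Hence, by Cauchy--Schwarz,
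$$ |\nabla U|^2=\sup_{|M|=1}\left(\frac1\eta\int\nabla u_x\cdot M\cR(x)\,d\mu\right)^2\leq\frac1\eta\int|\nabla u_x|^2d\mu. $$
Consequently $2\partial_tU+\Delta U+|\nabla U|^2\leq0$, and $e^{U(t,B_t)}$ is a bounded supermartingale. For each $x\neq0$, martingale convergence shows that $u_x(t,B_t\cR(x))\to f(\Gamma x)$ almost surely as $t\to1$. By Fubini's theorem and bounded convergence, the left-hand side in the lemma is at most $e^{U(0,0)}$. Finally, $\eta U(0,0)\leq\log\int\EE e^{f(\Gamma x)}d\mu$ by Jensen's inequality. \hfill$\square$

\medskip
The measure $\bar\nu=\EE\,\Gamma_*\mu$ is a mixture of isotropic Gaussians. Write $\tau(y)$ for the $\bar\nu$-measure of the centered ball of radius $|y|$. The map $y\mapsto(\tau(y),\cR(y))$ pushes $\bar\nu$ to the product $\lambda$ of the Lebesgue measure and $\sigma$ on $\Omega=[0,1)\times S^{d-1}$. It takes spherical shells to sets of the form $I\times S^{d-1}$, with $I$ an interval. Almost surely $\Gamma_*\mu$ is proper, by Fubini's theorem, and we let $\rho$ be its image in $\Omega$. Lemma \ref{BL} now reads
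\begin{equation}\label{laplace}
\EE\exp\left(\frac1\eta\int f\,d\rho\right)\leq\left(\int e^fd\lambda\right)^{1/\eta}
\end{equation}
for bounded Borel functions $f$ on $\Omega$. The empirical measure of $1/\eta$ independent samples from $\lambda$ would satisfy (\ref{laplace}) with equality. We have no independence here, but (\ref{laplace}) alone implies a vector-valued Bernstein inequality. The proof uses the Gaussian perturbation method of Catoni and Giulini \cite{CG}.

\begin{lemma}\label{bern}
Let $a\geq\eta$ and $b,s>0$. Let $v$ be a Borel map from $\Omega$ to a separable Hilbert space, vanishing outside a set of $\lambda$-measure $a$. Assume that $|v|\leq b$, that $\int v\,d\lambda=0$, and that $\int\langle v,\xi\rangle^2d\lambda\leq a$ for all unit vectors $\xi$. Then with probability at least $1-e^{-s}$,
$$ \left|\int v\,d\rho\right|\leq2b\sqrt{\eta a}+3\sqrt{\eta as}+2\eta bs. $$
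\end{lemma}

\emph{Proof:} By projecting onto an increasing sequence of subspaces, we may assume that the Hilbert space is finite-dimensional. Let $g$ be a standard Gaussian vector in it, independent of $\rho$. Put
$$ \beta=\min\left\{\frac1{2b},\sqrt{\frac{\eta s}a}\right\},\qquad\kappa^2=\frac\beta b\sqrt{\frac\eta a}\leq\frac1{b^2},\qquad Z=\int v\,d\rho, $$
and $\Psi(y)=\eta^{-1}\big(\langle y,Z\rangle-\log\int e^{\langle y,v\rangle}d\lambda\big)$. By (\ref{laplace}), $\EE e^{\Psi(y)}\leq1$ for every $y$. Therefore $\EE_ge^{\Psi(\kappa g)}\leq e^s$ with probability at least $1-e^{-s}$. On this event, a Gaussian change of measure and Jensen's inequality show that for all $y$ with $|y|=\beta$,
$$ \EE_g\Psi(y+\kappa g)\leq s+\frac{\beta^2}{2\kappa^2}. $$
The function $h=\langle y,v\rangle+\kappa^2|v|^2/2$ satisfies $|h|\leq1$. Using Jensen's inequality once more,
$$ \EE_g\log\int e^{\langle y+\kappa g,v\rangle}d\lambda\leq\log\int e^hd\lambda\leq\int(h+h^2)\,d\lambda\leq2\beta^2a+\kappa^2ab^2. $$
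Taking $y$ in the direction of $Z$, we obtain
$$ |Z|\leq2\beta a+\frac{\eta s}\beta+\frac{\kappa^2ab^2}\beta+\frac{\eta\beta}{2\kappa^2}=2\beta a+\frac{\eta s}\beta+\frac32b\sqrt{\eta a}. $$
It remains to substitute the value of $\beta$. \hfill$\square$

\begin{proposition}\label{gauss}
There is a universal constant $c_0>0$ with the following property. Let $d\geq3$ and $0<\eps<1$, and assume (\ref{pos}) with $\eta\leq c_0\,\eps V(\eps)/\Lambda(\eps)$. Then $\Gamma_*\mu$ is $\eps$-radial and proper with probability at least $1-\eps^2/d$.
\end{proposition}

\emph{Proof:} Abbreviate $V=V(\eps)$ and $\Lambda=\Lambda(\eps)$. We use the operator $P$ and the vectors $v_\theta$ with $r=(1-1/d)\eps$. By (\ref{scale}) and Lemma \ref{sob},
$$ |v_\theta|_H\leq b:=C\frac\eps d\sqrt{\frac\Lambda V}. $$
Choose powers of two $h\in(\eps/2,\eps]$ and $\delta\in(\frac{\eps^2}{200d},\frac{\eps^2}{100d}]$, and set $s=2\log(1/\delta)$. According to (\ref{cap}), $V\leq C\eps^2$ for $d=3$ and $V\leq C\eps^3(\sin1)^d$ for $d\geq4$. In either case $Vs/\Lambda\leq C\eps^2/d^2$ and $Vs^4\leq C$. For small $c_0$, the assumption on $\eta$ thus gives
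\begin{equation}\label{numer}
b\sqrt{\eta\eps}+\sqrt{\eta\eps s}+\eta bs^2\leq C\sqrt{c_0}\,\frac{\eps^2}d\qquad\text{and}\qquad\eta s\leq\frac\delta8.
\end{equation}

For an interval $I$ write $\rho(I)=\rho(I\times S^{d-1})$, and let $Z_I=\int1_I(t)v_\theta\,d\rho(t,\theta)$. We claim that with probability at least $1-4e^{-s}/\delta\geq1-\eps^2/d$, the following two statements hold:
\begin{enumerate}
\item[(i)] $\delta/2\leq\rho(D)\leq2\delta$ for all dyadic intervals $D\subset[0,1)$ of length $\delta$.
\item[(ii)] $|Z_D|_H\leq2b\sqrt{\eta|D|}+3\sqrt{\eta|D|s}+2\eta bs$ for all dyadic intervals $D\subset[0,1)$ with $\delta\leq|D|\leq h$.
\end{enumerate}
Indeed, by (\ref{laplace}) with $f=\pm1_D(t)$ and Markov's inequality, each of the $2/\delta$ inequalities in (i) fails with probability at most $e^{-\delta/(8\eta)}\leq e^{-s}$. There are at most $2/\delta$ inequalities in (ii). Each fails with probability at most $e^{-s}$, by (\ref{weak}) and Lemma \ref{bern}.

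Assume (i) and (ii), and let $I$ be an interval with $M=\rho(I)\geq\eps$. Let $I'$ be the union of the dyadic intervals of length $\delta$ that are contained in $I$. By (i), $\rho(I\setminus I')\leq4\delta$ and $|I'|\leq2M$. We may therefore partition $I'$ into at most $4M/\eps$ dyadic intervals of length $h$, and at most two dyadic intervals of each length in $[\delta,h)$. There are at most $s$ such lengths. Summing (ii) and using (\ref{numer}) with a sufficiently small $c_0$, we get
$$ |Z_{I'}|_H\leq C\frac M\eps\left(b\sqrt{\eta\eps}+\sqrt{\eta\eps s}+\eta bs^2\right)\leq\frac{M\eps}{2d}. $$
Any $\vphi\in\cL$ satisfies $|\vphi-P\vphi|\leq r$, $|P\vphi|\leq\pi$ and $|\vphi|_H\leq1$. Hence
$$ \int_{I\times S^{d-1}}\vphi(\theta)\,d\rho\leq rM+\langle Z_{I'},\vphi\rangle_H+4\pi\delta\leq M\left(r+\frac\eps{2d}+\frac{4\pi\eps}{100d}\right)\leq\eps M. $$
This is (\ref{crit}). \hfill$\square$

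\section{Marginals on the line and in the plane}\label{sec4}

In this section $d\in\{1,2\}$. We identify $\RR^d$ with $\KK=\RR$ or $\KK=\CC$, so that $S^{d-1}$ becomes the group $G$ of unit scalars. A linear map $\RR^n\to\KK$ has the form $x\mapsto z\cdot x=\sum z_ix_i$ with $z\in\KK^n$. Let $S$ be the unit sphere of $\KK^n$.

Call a representation of $G$ admissible if it is $\KK^k$ with the action $g\cdot y=(g^{l_1}y_1,\ldots,g^{l_k}y_k)$, where the weights $l_i$ are positive integers, all equal to one if $\KK=\RR$. Any continuous equivariant map from $S$ to an admissible representation with $k\leq n-1$ has a zero. For $\KK=\RR$ this is the Borsuk--Ulam theorem. For $\KK=\CC$, restrict to a subgroup of prime order larger than all of the weights, and apply Dold's theorem \cite{dold}: there is no equivariant map from a sphere to a sphere of lower dimension when a non-trivial finite group acts freely on both.

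The maps that we need are discontinuous at those $z$ for which much of the mass lands on one sphere, or at the origin. The next lemma produces an approximate zero away from such points.

\begin{lemma}\label{BU}
For each $\alpha$ in a finite set $A$, let $E_\alpha$ be an admissible representation with an invariant norm, let $U_\alpha\subseteq S$ be open and invariant, let $F_\alpha:U_\alpha\to E_\alpha$ be bounded and equivariant, and let $e_\alpha>0$. Assume that:
\begin{enumerate}
\item[(a)] $\sum_\alpha\dim_\KK E_\alpha\leq n-1$.
\item[(b)] Each $z\in U_\alpha$ has a neighborhood on which $|F_\alpha-F_\alpha(z)|\leq e_\alpha$.
\item[(c)] Write $I(z)=\{\alpha;\,z\notin U_\alpha\}$. For every non-empty $I\subseteq A$, the set $\{z;\,I(z)=I\}$ is covered by finitely many smooth submanifolds of $S$ of codimension at least $u(I)+2$, where $u(I)=\sum_{\alpha\in I}\dim_\RR E_\alpha$.
\end{enumerate}
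Then there is a non-empty open subset of $\bigcap U_\alpha$ on which $|F_\alpha|\leq3e_\alpha$ for all $\alpha$.
\end{lemma}

\emph{Proof:} By adding an index with $U_\alpha=S$ and $F_\alpha=0$, we may assume equality in (a). Using (b) and a partition of unity, and then averaging over $G$, we find smooth equivariant maps $\tilde F_\alpha:U_\alpha\to E_\alpha$ with $|\tilde F_\alpha-F_\alpha|\leq e_\alpha$.

To each coordinate of weight $l$ of each $\tilde F_\alpha$ we add a polynomial $\sum_ia_iz_i^l$, with its own vector of coefficients $a\in\KK^n$. This preserves equivariance. At any $z\in S$, the perturbation is a surjective linear function of the coefficients. Let $M$ be one of the manifolds associated in (c) with a set $I$. The map $(\tilde F_\alpha)_{\alpha\notin I}$ is smooth on $M\cap\bigcap_{\alpha\notin I}U_\alpha$, and its target has real dimension
$$ d(n-1)-u(I)>dn-3-u(I)\geq\dim M. $$
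By parametric transversality, it has no zero there for almost every choice of the coefficients. We fix a choice that is good for all $I$ and $M$, and so small that $|\tilde F_\alpha-F_\alpha|\leq2e_\alpha$.

Now multiply $\tilde F_\alpha$ by $\min\{1,\dist(z,S\setminus U_\alpha)\}$ and extend it by zero to $S$. The resulting maps are continuous and equivariant, so they have a common zero $z$. Then $\tilde F_\alpha(z)=0$ for all $\alpha\notin I(z)$. By our choice of the coefficients, this forces $I(z)=\emptyset$. Thus $|F_\alpha(z)|\leq2e_\alpha$ for all $\alpha$, and (b) completes the proof. \hfill$\square$

\begin{proposition}\label{top}
Let $0<\eta\leq1$. Put $\ell=1$ if $d=1$, and $\ell=\lceil\log_2(2/\eta)\rceil$ if $d=2$. Any $\eta$-decent measure $\mu$ on $\RR^n$ has a proper $d$-dimensional marginal $\nu$ with
\begin{equation}\label{disc}
\|\nu_J\|_*\leq C\ell^{3/2}\eta\qquad\text{for all intervals}\ J\subset(0,\infty).
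\end{equation}
\end{proposition}

\emph{Proof:} By Fubini's theorem, almost every $z\in\KK^n$ gives a proper marginal. It thus suffices to prove (\ref{disc}) for a non-empty open set of $z\in S$. Since $\|\nu_J\|_*\leq\pi$, we may assume that $\eta$ is smaller than a suitable universal constant.

We may also assume that $\mu$ has finite support. Indeed, consider the subspaces of $\RR^n$, together with the sets $\{x;\,|z\cdot x|\in J,\ \cR(z\cdot x)\in Q\}$, where $z$ and $J$ are arbitrary and $Q\subseteq G$ is an arc (any subset, if $d=1$). These are semialgebraic sets of bounded complexity, so they form a Vapnik--Chervonenkis class. By the uniform law of large numbers \cite{VC}, some empirical measure $\mu'$ of $\mu$ differs from $\mu$ by at most $\eta$ on all of them, and has no mass at the origin. Then $\mu'$ is $2\eta$-decent. By integration by parts, replacing $\mu$ with $\mu'$ changes $\|\nu_J\|_*$ by at most $C\eta$, for all $z$ and $J$.

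\medskip
\emph{Step 1: The equations.} Given $z\in S$, divide the atoms of $\mu$ into classes according to the value of $|z\cdot x|$, and list the classes by decreasing value. Cut $[0,1]$ into consecutive closed intervals whose lengths are the masses of the classes. We call these intervals the ranges of the classes. For $t\in[0,1]$ let $c_x(t)$ be the proportion of the range of the class of $x$ that lies in $[0,t]$, and define
$$ \pi_t=\pi_t(z)=\sum_xc_x(t)\,\mu(\{x\})\,\delta_{\cR(z\cdot x)}, $$
with $\sigma$ in place of the Dirac mass when $z\cdot x=0$. This is a measure of mass $t$ on $G$. It increases with $t$ and is equivariant in $z$. Every $\nu_J$ has the form $\pi_{t'}-\pi_t$, so it suffices to bound $\|\pi_t\|_*$ for all $t$.

Let $j_0=0$ if $d=1$. If $d=2$, let $j_0$ be the largest integer with $8\ell2^{j_0}\eta\leq1$; then $2\leq j_0<\ell$. For $0\leq j\leq j_0$ set
$$ q_j=\left\lfloor\frac1{8\ell2^j\eta}\right\rfloor,\qquad h_j=\frac1{q_j}\leq16\ell2^j\eta,\qquad p_j=32\cdot2^j\eta. $$
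Our indices are the pairs $\alpha=(j,t)$ with $t\in\{h_j,2h_j,\ldots,1\}$. Let $U_\alpha$ consist of those $z$ for which every class whose range contains $t$ has mass less than $p_j$. Put
$$ F_\alpha(z)=\left(\int_Gg^l\,d\pi_t(z)\right)_{l=1,\ldots,2^j}\in\KK^{2^j}. $$
Let $\mathcal T_j$ be the space of functions $\psi(g)=\operatorname{Re}\sum_{l=1}^{2^j}c_lg^l$ on $G$, with $c_l\in\KK$. We give $\KK^{2^j}$ the norm dual to the supremum norm on $\mathcal T_j$. This norm is invariant, and $|F_\alpha|=\sup\{\int\psi\,d\pi_t;\ \psi\in\mathcal T_j,\ \|\psi\|_\infty\leq1\}$.

\medskip
\emph{Step 2: The hypotheses of Lemma \ref{BU}.} Decency implies $n\geq1/\eta$. Hence $\sum_j2^jq_j\leq1/(8\eta)\leq n-1$, which is (a).

When $z'$ is close to $z$, its classes refine those of $z$ and respect their order. Therefore $U_\alpha$ is open. Given $z\in U_\alpha$, let $[t^-,t^+]$ be the range with $t^-<t\leq t^+$. For $z'$ near $z$, the measure $\pi_{t^-}(z')$ comes from a fixed set of atoms, all with $z\cdot x\neq0$, so it depends continuously on $z'$. The remainder $\pi_t(z')-\pi_{t^-}(z')$ has mass less than $p_j$. This proves (b) with $e_\alpha=3p_j$.

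For (c), suppose that $I(z)\neq\emptyset$. Call a class heavy if its mass is at least $p_0$. Let $k\geq1$ be the number of heavy classes and let $m$ be their total mass, so that $32k\leq m/\eta$. A class of mass $p$ puts the index $(j,t)$ in $I(z)$ only if $p_j\leq p$, and it does so for at most $pq_j+1$ values of $t$. Summing over the masses $p$ of the heavy classes,
$$ u(I(z))\leq\sum_p\ \sum_{j;\,p_j\leq p}2\cdot2^j(pq_j+1)\leq\sum_p\left(\frac p{4\eta}+\frac p{8\eta}\right)=\frac{3m}{8\eta}. $$
On the other hand, by decency the heavy classes together contain $r\geq m/\eta$ linearly independent atoms $x_1,\ldots,x_r$. The functionals $w_i=z\cdot x_i$ are part of a linear coordinate system on $\KK^n$. The point $z$ satisfies $|w_i|=|w_{i'}|$ whenever $x_i$ and $x_{i'}$ lie in the same class. For a class containing $s$ of the $x_i$, these conditions have real codimension $s-1$ where the common modulus is positive, and codimension at least $s$ where it is zero. They thus define a finite union of smooth cones, of codimension at least
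$$ r-k\geq\frac{31m}{32\eta}\geq\frac{3m}{8\eta}+2. $$
Cones are transversal to $S$, and there are only finitely many possibilities for the heavy classes. This proves (c).

Lemma \ref{BU} yields a non-empty open set of $z\in S$ for which
\begin{equation}\label{grid}
\left|\int\psi\,d\pi_t\right|\leq9p_j\|\psi\|_\infty\qquad(0\leq j\leq j_0,\ \psi\in\mathcal T_j,\ t\in\{0,h_j,\ldots,1\}).
\end{equation}

\medskip
\emph{Step 3: Between the grid points.} If $d=1$ then $\cL\subset\mathcal T_0$, and (\ref{grid}) gives $\|\pi_t\|_*\leq\pi(9p_0+h_0)\leq C\eta$ for all $t$.

Let $d=2$ and $\vphi\in\cL$. Let $Q_k$ be the de la Vall\'ee Poussin operator, whose multiplier equals one for $|l|\leq k$, vanishes for $|l|\geq2k$, and is linear in between. Recall that $\|\vphi-Q_k\vphi\|_\infty\leq C/k$ (see \cite[Chapter III]{zyg}). Put $\vphi_0=Q_1\vphi$ and $\vphi_j=Q_{2^j}\vphi-Q_{2^{j-1}}\vphi$. Then $\vphi_j\in\mathcal T_{j+1}$ and $\|\vphi_j\|_\infty\leq C2^{-j}$. By Parseval's identity,
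$$ \sum_j4^j\|\vphi_j\|_2^2\leq C\|\vphi'\|_2^2\leq C. $$
Moreover, $\vphi$ differs from $\sum_{j\leq j_0-2}\vphi_j$ by at most $C2^{-j_0}\leq C'\ell\eta$.

Fix $t\in[0,1]$ and $j\leq j_0-2$. Write $h=h_{j+2}$, and let $s\leq t\leq s+h$ be consecutive multiples of $h$ in $[0,1]$. The measure $\beta=\pi_{s+h}-\pi_s$ has mass $h$, and it dominates $\pi_t-\pi_s$. Applying (\ref{grid}) to $\vphi_j^2-\|\vphi_j\|_2^2\in\mathcal T_{j+2}$, we get
$$ \int\vphi_j^2\,d\beta\leq h\|\vphi_j\|_2^2+C2^{-j}\eta. $$
By (\ref{grid}) again and Cauchy--Schwarz,
$$ \left|\int\vphi_j\,d\pi_t\right|\leq\left|\int\vphi_j\,d\pi_s\right|+\left(h\int\vphi_j^2\,d\beta\right)^{1/2}\leq C\eta\left(1+\ell\,2^j\|\vphi_j\|_2+\sqrt\ell\right). $$
There are at most $\ell$ values of $j$, and hence $\sum_{j\leq j_0-2}2^j\|\vphi_j\|_2\leq C\sqrt\ell$. Summing over $j$, we obtain $\|\pi_t\|_*\leq C\ell^{3/2}\eta$. \hfill$\square$

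\section{Measures with one direction at each radius}\label{sec5}

A function on an interval is said to have at most $m$ steps if the interval splits into at most $m$ subintervals on each of which it is constant. In the example of \cite{K}, the uniform measure on a basis, a linear map may send all of the atoms to a single sphere. We prevent this by giving the coordinates very different scales.

\begin{lemma}\label{example}
For any $n\geq1$ and $\delta>0$ there is a random vector $X$ in $\RR^n$, with a density, that has the following property. Let $T:\RR^n\to\RR^d$ be a non-zero linear map, let $F$ be the distribution function of $|TX|$, and set $\tau=F(|TX|)$. Then $\tau$ is uniform in $[0,1]$, and there is $w:[0,1]\to S^{d-1}$ with at most $n$ steps such that
$$ \EE\dist\big(\cR(TX),w(\tau)\big)\leq\delta. $$
\end{lemma}

\emph{Proof:} Let $L$ be large, let $\xi_1,\ldots,\xi_n$ be independent with $\xi_j$ uniform in $[0,L^j]$, and set $X=(e^{\xi_1},\ldots,e^{\xi_n})$. Since $X$ has a density and $T\neq0$, the function $F$ is continuous and $\tau$ is uniform.

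Write $e_1,\ldots,e_n$ for the standard basis. Below we consider only indices $j$ with $Te_j\neq0$. The variable $Y_j=\xi_j+\log|Te_j|$ is uniform in an interval $[a_j,b_j]$ of length $L^j$. With probability at least $1-5n^2/\sqrt L$, all of the following hold:
$$ |Y_j-Y_k|\geq\sqrt L\ \ (j\neq k),\qquad Y_k\notin[a_j,b_j]\ \ (j<k),\qquad|Y_k-b_j|>1\ \ (\text{all}\ j,k). $$
Assume this event, and let $Y_k$ be the largest of the $Y_j$. Then $|TX-e^{\xi_k}Te_k|\leq ne^{-\sqrt L}e^{Y_k}$. Hence, for large $L$,
$$ \dist\big(\cR(TX),\cR(Te_k)\big)\leq Cne^{-\sqrt L}\qquad\text{and}\qquad\big|\log|TX|-Y_k\big|\leq1. $$
For $j<k$ we have $Y_k>Y_j\geq a_j$, and so $Y_k>b_j+1$. Also $Y_k<b_k-1$. Thus $k=k(|TX|)$, where $k(r)$ denotes the least $j$ with $b_j\geq\log r$, or the largest index if there is no such $j$.

The function $k(r)$ is non-random and non-decreasing. Let $F^{-1}$ be the quantile function, so that $F^{-1}(\tau)=|TX|$ almost surely. Then $w(t)=\cR(Te_{k(F^{-1}(t))})$ has at most $n$ steps. The expectation in the lemma is at most $5\pi n^2/\sqrt L+Cne^{-\sqrt L}$. This bound does not depend on $T$, and it tends to zero as $L\to\infty$. \hfill$\square$

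\medskip
Given $w:[0,1]\to S^{d-1}$ and an interval $I$, write $\alpha_I$ for the image under $w$ of the Lebesgue measure on $I$. On the circle we need a lower bound from the theory of irregularities of distribution. For sequences of points it is due to Graham \cite{graham}, and rests on the theorem of Hal\'asz \cite{halasz}. Our steps have unequal lengths, so we go through Hal\'asz's argument.

\begin{lemma}\label{halasz}
Let $m\geq m_0$, a universal constant. If $w:[0,1]\to S^1$ has at most $m$ steps, then
$$ \sup_{0\leq t\leq1}\|\alpha_{[0,t]}\|_*\geq c\,\frac{\sqrt{\log m}}m. $$
\end{lemma}

\emph{Proof:} Identify $S^1$ with $[0,1)$. Let $\omega$ be the image of the Lebesgue measure under $t\mapsto(t,w(t))$, and set $D(t,s)=\omega([0,t]\times[0,s])-ts$. Suppose that $|\Phi|\leq2$ and $\int_0^1\Phi(t,s)\,ds=0$ for all $t$. Then $s\mapsto\int_s^1\Phi(t,\cdot)$ is a Lipschitz function on the circle, and integration by parts gives
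\begin{equation}\label{dual}
|\langle D,\Phi\rangle|\leq C\sup_t\|\alpha_{[0,t]}\|_*,
\end{equation}
where the scalar product is that of $L^2([0,1]^2)$.

For a dyadic rectangle $B$, let $h_B$ be the product of the $\pm1$-valued Haar functions of its sides. Then $\langle D,h_B\rangle=\int\chi_B\,d\omega-|B|^2/16$, where $\chi_B$ is a product of two tent functions, $0\leq\chi_B\leq(|B|/4)1_B$ and $\int\chi_B=|B|^2/16$.

Choose $p$ with $4m\leq2^p<8m$, and let $q=p-1\geq4$. For $l=2,\ldots,p$ consider the $2^p$ dyadic rectangles of size $2^{l-p}\times2^{-l}$. At most $m+2^{p-l}\leq2^{p-1}$ of them have positive $\omega$-measure. Let $f_l$ be the sum of $h_B$ over the others. Then
$$ \langle D,f_l\rangle\leq-2^{-p}/32. $$
Let $l_1<\cdots<l_k$ with $k\geq2$. On each dyadic rectangle $B$ of size $2^{l_1-p}\times2^{-l_k}$, the product $f_{l_1}\cdots f_{l_k}$ equals $\pm h_B$ or zero. It therefore has mean zero in $s$, and
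$$ |\langle D,f_{l_1}\cdots f_{l_k}\rangle|\leq\sum_B\frac{|B|}4\big(\omega(B)+|B|\big)\leq2^{-p-(l_k-l_1)}. $$
We apply (\ref{dual}) to $\Phi=\operatorname{Im}\prod_{l=2}^p(1+if_l/\sqrt q)$, which satisfies $|\Phi|\leq\sqrt e$. Expanding the product and grouping the terms by their extreme indices $l<l'$, we get
$$ 2^p|\langle D,\Phi\rangle|\geq\frac{\sqrt q}{32}-\frac1q\sum_{l<l'}\left(1+\frac1{\sqrt q}\right)^{l'-l-1}2^{-(l'-l)}\geq\frac{\sqrt q}{32}-3. $$
Since $q\asymp\log m$ and $2^p\asymp m$, the lemma follows. \hfill$\square$

\begin{proposition}\label{lower}
Let $0<\eps<1$, and let $X$ be the random vector in $\RR^n$ from Lemma \ref{example}, with $\delta=\eps^2/(2d)$. Suppose that its law has an $\eps$-radial proper $d$-dimensional marginal. Then:
\begin{enumerate}
\item[(a)] $n\geq c/(\eps V(\eps))$ if $d\geq2$.
\item[(b)] $n\geq c\eps^{-2}$ if $d=1$.
\item[(c)] $n\geq c\eps^{-2}\log^{1/2}(e/\eps)$ if $d=2$.
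\end{enumerate}
\end{proposition}

\emph{Proof:} The marginal is the law of $TX$ for some $T\neq0$. Let $\tau$ and $w$ be as in Lemma \ref{example}. For an interval $I\subseteq[0,1]$, the event $\{\tau\in I\}$ says that $TX$ lies in a certain shell, of measure $|I|$. Hence, by (\ref{crit}),
\begin{equation}\label{long}
\|\alpha_I\|_*\leq\eps|I|+\delta\leq\eps\left(1+\frac1{2d}\right)|I|\qquad\text{when}\ |I|\geq\eps.
\end{equation}
Among $\lfloor1/\eps\rfloor$ disjoint open intervals of length $\eps$ there is one, $I_0$, on which $w$ has at most $2\eps n+1$ steps.

For $d\geq2$, Lemma \ref{quant} applies to $\alpha_{I_0}/\eps$ and gives $2\eps n+1\geq c/V(\eps)$. This proves (a) if $\eps n\geq1$. If $\eps n<1$ it shows that $V(\eps)\geq c$. Then also $\eps\geq c$, by (\ref{cap}), and (a) follows from $n\geq1$.

In (b) and (c) we may assume that $\eps\leq1/4$ is smaller than a suitable universal constant. An interval of length at most $\eps$ is the difference of two subintervals of $[0,1]$, of lengths $\eps$ and at most $2\eps$. By (\ref{long}),
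\begin{equation}\label{short}
\|\alpha_I\|_*\leq6\eps^2\qquad\text{when}\ |I|\leq\eps.
\end{equation}
Suppose that $d=1$. There is an interval $I$ of length $\min\{\eps,1/n\}$ on which $w$ is constant, and for it $\|\alpha_I\|_*=\pi|I|/2$. Since $\pi\eps/2>6\eps^2$, we deduce from (\ref{short}) that $\pi/(2n)\leq6\eps^2$. This is (b).

Suppose that $d=2$. Rescale $I_0$ to unit length, and apply Lemma \ref{halasz} with $m=\max\{m_0,\lfloor2\eps n\rfloor+1\}$. Together with (\ref{short}) it gives $\sqrt{\log m}/m\leq C\eps$. Hence $m\geq c\eps^{-1}\log^{1/2}(1/\eps)$, and (c) follows. \hfill$\square$

\section{Proof of the theorems and some remarks}\label{sec6}

We need the following result of Klartag \cite[Lemma 5.4]{K}: if $\mu$ is an $\eta_0$-decent measure on $\RR^n$ and $\eta>\eta_0$, then there is a linear map $A:\RR^n\to\RR^n$ such that $A_*\mu$ has no mass at the origin and satisfies (\ref{pos}).

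\medskip
\emph{Proof of Theorems \ref{main} and \ref{low}:} For $d\geq2$ and $0<\eps<1$, the estimate (\ref{cap}) gives
\begin{equation}\label{size}
\frac1{\eps V(\eps)}\asymp\frac{\sqrt d}{(\sin\eps)^d}.
\end{equation}
Let $\mu$ be $(1/N)$-decent. For $d\geq3$, choose $A$ as above with $\eta=2/N$. If $N\geq2\Lambda(\eps)/(c_0\eps V(\eps))$, then by Proposition \ref{gauss} the marginal $(\Gamma A)_*\mu$ is $\eps$-radial and proper with positive probability. In view of (\ref{size}), this proves the upper bounds for $d\geq3$.

For $d=1,2$, apply Proposition \ref{top} with $\eta=1/N$. By (\ref{crit}), the marginal that it provides is $\eps$-radial as soon as $C\ell^{3/2}/N\leq\eps^2$. This holds for $N\geq C'\eps^{-2}$ when $d=1$, and for $N\geq C'\eps^{-2}\log^{3/2}(e/\eps)$ when $d=2$.

Finally, the random vector in Proposition \ref{lower} has a density, so its law is $(1/n)$-decent. We may therefore apply that proposition with $n=N(\eps,d)$. Together with (\ref{size}), it yields all of the lower bounds. \hfill$\square$

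\medskip
\emph{Remarks.}
\begin{enumerate}
\item Two logarithmic gaps remain. For $d=3$ the logarithm enters through Lemma \ref{sob}. It is the one found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT} for two-dimensional random matching, so its removal should require a map other than a typical Gaussian one. We expect that $N(\eps,3)\asymp\eps^{-3}$, but we have not proved this. The method of Section \ref{sec4} does not apply directly, because a maximal torus of $SO(3)$ fixes the zonal harmonics. For $d=2$ we do not know whether either of the powers $1/2$ and $3/2$ is the right one.

\item For $d=1$, Proposition \ref{top} says that any $(1/n)$-decent measure $\mu$ admits a linear functional $f$, non-zero $\mu$-almost everywhere, with
$$ \sup_{t>0}\big|\mu(f\geq t)-\mu(f\leq-t)\big|\leq C/n. $$
By Lemma \ref{example}, the order $1/n$ cannot be improved, even for measures on $\RR^n$ with a density.

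\item Let $\mu$ be an $\eta$-decent Borel probability measure on a topological vector space with a countable separating family of continuous linear functionals. It is shown in \cite[Section 7]{K} that $\mu$ has a $2\eta$-decent image under a continuous linear map to some $\RR^n$. Our upper bounds therefore hold in that setting as well.
\end{enumerate}

\end{document}
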